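\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Sh}{\widehat S}
\newcommand{\sh}{\widehat\sigma}
\newcommand{\Oh}{\widehat\Omega}
\newcommand{\Ot}{\widetilde\Omega}
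\newcommand{\Waff}{W_{\rm aff}}
\newcommand{\Wafft}{\widetilde W_{\rm aff}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\QH}{QH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Affine symmetries of Gromov--Witten classes in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M15, 14N35}

\begin{abstract}
Chaput and Perrin computed the product by a Seidel class in the equivariant quantum cohomology of $G/P$, and Ikeda, Kouno and Naito did the same in quantum $K$-theory. These formulas are symmetries of the three-point invariants of genus zero. We extend them to Gromov--Witten classes of any genus with any number of marked points. The literal extension is false. It becomes true once the Schubert classes are translated by $-\rho^\vee/h$, for an action of the affine Weyl group, and boundary terms given by the same action are added. We show that both corrections are needed, and that on $G/B$ only combinations of Seidel classes and of the unit have such a symmetry.
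\end{abstract}

\maketitle

\section{Introduction}

Chaput and Perrin \cite{CP}, correcting \cite{CMP}, computed the multiplication by a Seidel class in the equivariant quantum cohomology of a homogeneous space. Their formula is a symmetry of the Gromov--Witten invariants of genus zero with three marked points. We extend it to all genera and to any number of marked points, in equivariant cohomology and in equivariant $K$-theory. The extension needs correction terms, which we compute from the affine Weyl group.

Let $G$ be a complex simple group of adjoint type, let $T\subset B\subset P\neq G$ be a maximal torus, a Borel subgroup and a parabolic subgroup, and let $X=G/P$. An element $w$ of the Weyl group $W$ defines the class $\sigma(w)$ of $\overline{B^-wP/P}$, and an operator $w^*$ of left translation on equivariant classes. Let $\eta_P:P^\vee\to H_2(X,\Q)$ be the natural map on the coweight lattice. For a cominuscule node $i$, let $v_i$ be the shortest element of $W$ sending $\varpi_i^\vee$ to $w_0\varpi_i^\vee$, and put $d_i(w)=\eta_P(\varpi_i^\vee-w^{-1}\varpi_i^\vee)$. The $\sigma(v_i)$ are the \emph{Seidel classes}. The main theorem of \cite{CP} is the equality
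\begin{equation}\label{eq:CP}
\sigma(v_i)\times v_i^*\sigma(w)=q^{d_i(w)}\sigma(v_iw)
\end{equation}
in $\QH_T^*(X)$. Its non equivariant form, which computes Seidel's representation \cite{Se}, goes back to \cite{AW,Po,Be,CMP}. It was extended to the quantum $K$-theory of cominuscule spaces in \cite{BCP}, and to the equivariant quantum $K$-theory of every $G/P$ by Ikeda, Kouno and Naito \cite{IKN}. All these formulas concern the small quantum product, for which the pointed curve has no moduli.

Let $\Omega_{g,n}(a_1,\dots,a_n)$ be the equivariant Gromov--Witten class of $X$ on $\Mb_{g,n}$, summed over all degrees. In $K$-theory, $\sigma(w)$ stands for the structure sheaf and $\Omega_{g,n}$ for the Chern character of the $K$-theoretic class. We allow the $a_j$ to be power series in a variable $\psi$, which in the $j$-th argument is read as the cotangent class $\psi_j$. The extended affine Weyl group $\Wafft=P^\vee\rtimes W$ acts on these series by explicit formulas (Proposition \ref{prop:action}). If $h$ is the Coxeter number, we define the translate of $\sigma(w)$ by $-\rho^\vee/h$ as
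\begin{equation}\label{eq:hat}
\sh(w)=\sum_{k\geq0}\binom{1/(2h)}{k}\,(t_{-2\rho^\vee}-1)^k\,\sigma(w).
\end{equation}
The same action gives boundary terms. Their sum with $\Omega_{g,n}$ is denoted by $\Oh_{g,n}$ (Definition \ref{def:Oh}). Our main result is the following.

\begin{thm}\label{thm:main}
Let $i$ be a cominuscule node, let $u,w\in W$, and let $n\geq2$ with $2g-2+n>0$. In equivariant cohomology and in equivariant $K$-theory we have, for all $a_3,\dots,a_n$,
\begin{multline*}
q^{d_i(u)}\,\Oh_{g,n}\big(\sh(v_iu),\,v_i^*\sh(w),\,a_3,\dots,a_n\big)\\
=q^{d_i(w)}\,\Oh_{g,n}\big(v_i^*\sh(u),\,\sh(v_iw),\,a_3,\dots,a_n\big).
\end{multline*}
Moreover $\sh(w)\equiv\varepsilon\times\sigma(w)$ modulo $\psi$, for an invertible class $\varepsilon$ independent of $w$.
\end{thm}

For $(g,n)=(0,3)$ there is no boundary and the $\psi_j$ vanish. Taking $u=e$ and cancelling $\varepsilon\times v_i^*\varepsilon$, we recover the main theorems of \cite{CP} and \cite{IKN}. Neither of them is used in the proof.

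In non equivariant cohomology, the whole correction can be given by one element of Givental's group.

\begin{thm}\label{thm:noneq}
In non equivariant cohomology, the series $\Phi:\sigma(w)\mapsto\sh(w)$ is symplectic. The transformed cohomological field theory with unit $\Ot=\Phi.\Omega$ satisfies
\[
\Ot_{g,n}(\sigma(v_i)\times a_1,a_2,\dots,a_n)=\Ot_{g,n}(a_1,\sigma(v_i)\times a_2,\dots,a_n).
\]
In particular, if $\pi:\Mb_{g,n+1}\to\Mb_{g,n}$ forgets the last point, then
\[
\Ot_{g,n+1}(\sigma(w),a_2,\dots,a_n,\sigma(v_i))=q^{d_i(w)}\,\pi^*\Ot_{g,n}(\sigma(v_iw),a_2,\dots,a_n).
\]
\end{thm}

One would like to remove the correction, or the hypothesis on $i$. Four-point invariants show that neither is possible in general. Let $A=\QH^*(X,\C)[q^{-1}]$, with its product written as juxtaposition, and let $\int a$ be the coefficient of the point class in $a$. Let $N(a_1,\dots,a_4)=\sum_dq^d\scal{a_1,\dots,a_4}_{0,d}$. For $\C[q^{\pm1}]$-linear endomorphisms $D',D''$ of $A$, put
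\[
N_{D',D''}(a_1,\dots,a_4)=N(a_1,\dots,a_4)-\sum_{j=1}^4\int D'(a_j)\prod_{k\neq j}a_k+\sum_{j=2}^4\int D''(a_1a_j)\prod_{k\neq1,j}a_k .
\]
Here $D'$ is a correction by $\psi$-classes and $D''$ is a boundary correction. We say that $c\in A$ is \emph{movable} in a multilinear form if multiplying one argument by $c$ gives the same value whichever argument is chosen. Finally, for $w$ minimal in $wW_P$, put
\[
D\sigma(w)=\frac1h\sum_{j:\ s_jw<w}\scal{\varpi_j,\rho^\vee}\,\sigma(s_jw).
\]

\begin{thm}\label{thm:four}
\begin{enumerate}
\item The Seidel classes are movable in $N_{D',D''}$ if and only if $D'-D$ and $D''-D$ commute with multiplication by these classes. This forces $D'\neq0$ and $D''\neq0$.
\item If $P=B$, every class which is movable in some $N_{D',D''}$ is a $\C[q^{\pm1}]$-linear combination of $1$ and of the Seidel classes.
\end{enumerate}
\end{thm}

Our proof starts from Belkale's method \cite{Be}, which is to modify a bundle at a marked point. We combine it with the smoothness of the space of stable sections when the bundle varies, proved for $P=B$ by Campbell \cite{Ca}. In genus zero, actions of affine Weyl groups like ours are known from Peterson's theory \cite{LS,Ch,ChL} and from shift operators \cite{BMO,Ir,GMP,CCCL}. We split each translation into a unipotent part and a part of finite order. Using the Jacobian, we show that the latter can be moved from one marked point to another on smooth curves. We then reach the boundary with the Givental--Teleman classification \cite{Gi,Te}, as was done for Verlinde bundles in \cite{MOPPZ}.

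That classification alone gives some correction over the algebraic closure of the field of parameters. It gives no closed formula for it, and it does not ensure a non equivariant limit, since $\QH^*(X)$ need not be semisimple \cite{CP2}. The correction found here has no poles and is given by the same formula for all $P$. Note that in $K$-theory we only obtain identities between Chern characters. This loses nothing in genus zero, but in higher genus it is weaker than an identity in the $K$-theory of the stack $\Mb_{g,n}$.

\tableofcontents

\section{Notations}

In this section we set up the affine Weyl group and the Gromov--Witten classes, and we recall the classification of semisimple theories.

\subsection{Affine Weyl groups}\label{sec:weyl}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots, $\theta$ the highest root, $\rho^\vee$ the half sum of the positive coroots, and $Q$, $Q^\vee$ the root and coroot lattices. We identify $H_2(X,\Z)$ with $Q^\vee/Q^\vee_P$, where $Q_P^\vee$ is the coroot lattice of the Levi subgroup of $P$. We put $Z=P^\vee/Q^\vee$ and assume $Z\neq0$, since otherwise there is no cominuscule node. The letter $i$ always denotes such a node.

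The $\varpi_i^\vee$ represent the nonzero classes of $Z$. The inversions of $v_i$ are the roots $\beta$ with $\scal{\beta,\varpi_i^\vee}=1$. The element $v_i$ sends $\alpha_i$ to $-\theta$ and the other simple roots to simple roots. Pairing with the simple roots gives
\begin{equation}\label{eq:rho}
\rho^\vee-v_i^{-1}\rho^\vee=h\,\varpi_i^\vee .
\end{equation}
The $W$-conjugates of the $\varpi_i^\vee$ span $P^\vee$. Indeed $\varpi_i^\vee-s_i\varpi_i^\vee=\alpha_i^\vee$ is conjugate to $\theta^\vee$, whose conjugates span $Q^\vee$.

Let $\Waff=Q^\vee\rtimes W\subset\Wafft$. The group $\Wafft$ acts on $Q\oplus\Z\psi$, fixing $\psi$, by
\[
wt_\mu(\lambda)=w(\lambda)+\scal{\lambda,\mu}\psi\qquad(\lambda\in Q).
\]
Thus $-\psi$ is the null root and $\alpha_0=-\psi-\theta$. The elements $\tau_i=v_it_{-\varpi_i^\vee}$ permute $\alpha_0,\dots,\alpha_r$ by diagram automorphisms, and $\tau_i(\alpha_i)=\alpha_0$. Together with $W$ they generate $\Wafft$.

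\subsection{Gromov--Witten classes}

Let $q_j$ be the quantum parameters of $X$. We use the domains
\[
\Lambda=\Q[[q_j^{1/|Z|}]][q_j^{-1}],\qquad \Sh=\Lambda[[\alpha_1,\dots,\alpha_r]].
\]
Let $V$ be obtained from $H_T^*(X)$, or from $K_T(X)$, by extending scalars to $\Sh$. Here $c_1(\C_\lambda)=\lambda$, respectively $[\C_\lambda]=\exp\lambda$. It has the basis $\sigma(w)$, $w\in W/W_P$. Put $M=V[[\psi]]$, and let $\fm\subset\Sh[[\psi]]$ be the ideal generated by $Q$ and $\psi$. The operator $w^*$ sends the class of a $T$-stable subvariety to the class of its translate by $w$. It is semilinear with respect to $w$. It is the identity modulo $Q$, because $G$ is connected.

For $2g-2+n>0$, let $p:\Mb_{g,n}(X,d)\to\Mb_{g,n}$ be the stabilisation. We define $\Omega_{g,n}(a_1,\dots,a_n)\in H^*(\Mb_{g,n})\otimes\Sh$ as
\begin{equation}\label{eq:Omega}
\sum_dq^d\,p_*\Big(\prod_j\ev_j^*a_j\cap[\,\cdot\,]^{\rm vir}\Big),\quad\text{respectively}\quad
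\sum_dq^d\ch p_*\Big(\prod_j\ev_j^*a_j\otimes\cO^{\rm vir}\Big).
\end{equation}
These classes form a cohomological field theory with unit, for the perfect pairing $\Omega_{0,3}(a,b,1)$. In cohomology this is proved in \cite{Beh}. In $K$-theory it follows from the axioms proved in \cite[\S\S3--4]{Lee}, since $\ch$ commutes with pull-back. The associated product $\times$ is the small quantum product, and the $w^*$ are automorphisms of it. Let $\Delta\in V\otimes V$ be the inverse of the pairing.

Let $\K$ be an algebraic closure of the fraction field of $\Sh$; as an abstract field it is isomorphic to $\C$. The algebra $V\otimes\K$ is semisimple. Indeed its discriminant is a power series in $q$, which is nonzero at $q=0$ by the localisation theorem. We denote its primitive idempotents by $e_k$.

\subsection{Reminder on graph sums}

A \emph{system} $\Theta$ is a family of $\mathfrak S_n$-equivariant multilinear maps $\Theta_{g,n}:V^n\to H^*(\Mb_{g,n})\otimes\Sh$. We also allow extension of scalars. We extend $\Theta_{g,n}$ to $M^n$ by letting $\psi$ act as $\psi_j$ in the $j$-th argument. A series $\Sigma\in\End(V)[[\psi]]$ is \emph{movable} in $\Theta$ if $\Theta_{g,n}(a_1,\dots,\Sigma a_j,\dots,a_n)$ never depends on $j$.

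Let $\cE\in(V\otimes V)[[\psi',\psi'']]$ be invariant under the simultaneous exchange of factors and of variables. We define a system $\Theta[\cE]$ by
\[
\Theta[\cE]_{g,n}(a_1,\dots,a_n)=\sum_\Gamma\frac1{|\Aut\Gamma|}\,\iota_{\Gamma*}\prod_{v\in\Gamma}\Theta_{g(v),n(v)} .
\]
The sum is over the connected stable graphs of type $(g,n)$, and $\iota_\Gamma$ is the gluing map. The class $a_j$ is inserted at the $j$-th leg, and $\cE$ at the two halves of each edge.

\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item We have $\Theta[\cE][\cE']=\Theta[\cE+\cE']$.
\item If $\Sigma$ is invertible and movable in $\Theta$, and if $\Sigma\otimes\Sigma^{-1}$ fixes $\cE$, then $\Sigma$ is movable in $\Theta[\cE]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Gluing maps pull back $\psi$-classes to $\psi$-classes. So both sides are the sum over stable graphs whose edges are labelled by $\cE$ or $\cE'$ (compare \cite[\S2]{PPZ}).

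(2) In each graph, choose a path between two given legs. The first hypothesis moves $\Sigma$ across its vertices and the second across its edges.
\end{proof}

A series $\cR\in1+\psi\End(V)[[\psi]]$ is \emph{symplectic} if
\[
\cE_\cR=\frac{\Delta-(\cR\otimes\cR)\Delta}{\psi'+\psi''}
\]
is a power series. This means that $\cR(-\psi)$ is the adjoint of $\cR(\psi)^{-1}$. We then put
\[
(\cR\Theta)_{g,n}(a_1,\dots,a_n)=\Theta[\cE_\cR]_{g,n}(\cR a_1,\dots,\cR a_n),
\]
with the conventions of \cite[\S1]{Pa}. A \emph{Givental translation} inserts a fixed series, divisible by $\psi^2$, at additional marked points and then forgets these points. The unit preserving transform $\cR.\Theta$ of a theory with unit is a Givental translate of $\cR\Theta$ \cite[\S2]{PPZ}.

\begin{thm}[{Givental, Teleman \cite{Te}; see \cite[\S1.3]{Pa}}]\label{thm:GT}
Over $\K$ we have $\Omega=\cR\Theta$, where $\cR$ is symplectic and $\Theta$ is a Givental translate of the degree zero part of $\Omega$. In particular $\Theta_{g,n}(e_{k_1},\dots,e_{k_n})$ vanishes unless all the $k_j$ are equal, in which case it is invertible.
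\end{thm}

From now on $\cR$ and $\Theta$ are those of this theorem.

\begin{lemma}\label{lem:open}
Let $\Omega^\circ_g$ be the restriction of $\Omega_{g,3}$ to the open part $\cM_{g,3}$.
\begin{enumerate}
\item If $a\in M$ and $\Omega_g^\circ(a,b,c)=0$ for all $g,b,c$, then $a=0$.
\item If $\Sigma\in\End(V)[[\psi]]$ and $\Omega^\circ_g(\Sigma a,b,c)=\Omega_g^\circ(a,\Sigma b,c)$ for all $g,a,b,c$, then $\cR\Sigma\cR^{-1}$ is independent of $\psi$ and diagonal in the basis $(e_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The hypotheses extend by linearity to arguments in $(V\otimes\K)[[\psi]]$. Only the trivial graph contributes on $\cM_{g,3}$. In coordinates for the basis $(e_k)$ we thus have
\[
\Omega_g^\circ(a_1,a_2,a_3)=\sum_k\kappa_{g,k}\prod_{j=1}^3(\cR a_j)_k(\psi_j),
\]
with $\kappa_{g,k}$ invertible. In a given degree, the monomials in $\psi_1,\psi_2$ are linearly independent in $H^*(\cM_{g,3})$ for $g$ large \cite{Lo}. Take $b=c=\cR^{-1}e_k$. In (1) we get $(\cR a)_k=0$. In (2), let $(m_{kl})$ be the matrix of $\cR\Sigma\cR^{-1}$ and take $a=\cR^{-1}e_l$. We get $m_{kl}(\psi_1)=\delta_{kl}\,m_{kk}(\psi_2)$.
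\end{proof}

\section{Hecke modifications}

In this section we twist the Gromov--Witten classes of smooth curves by a $T$-torsor and we compute the effect of modifying the torsor at a marked point. This yields the action of $\Wafft$ on $M$.

\subsection{Twisted classes}

A \emph{family} is a smooth projective morphism $C\to Y$ whose fibres are connected curves of genus $g$, with three disjoint sections $x_1,x_2,x_3$, over a smooth quasi-projective variety $Y$. Let $\fM$ be the stack of three-pointed prestable curves $\widetilde C$ whose stabilisation is identified with a fibre $C_y$. Such a curve is $C_y$ with trees of rational curves attached. Its nodes can be smoothed independently without changing the stabilisation. Hence $\fM$ is smooth over $Y$ and smooth curves are dense in it.

Let $F$ be a $G$-torsor on $C$. Let $\Mb_d(F)$ be the stack of stable maps $f:\widetilde C\to F\times^GX$ of degree $d$ which lift $\widetilde C\to C_y$. The degree $d\in\eta_P(P^\vee)$ is defined by $\scal{\chi,d}=\deg f^*L_\chi$ for all characters $\chi$ of $P$. Here $L_\chi$ comes from the $G$-line bundle on $X$ whose fibre at $wP$ has weight $-w\chi$. The degrees which occur are bounded below, because for dominant $\chi$ the bundle $L_\chi$ is a quotient of a vector bundle pulled back from $C$.

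The map $p:\Mb_d(F)\to Y$ is proper. The cohomology of $f^*T_{\rm vert}$ defines a perfect obstruction theory relative to $\fM$. The virtual class and the virtual structure sheaf are compatible with Gysin pull-back along morphisms of smooth bases (\cite[\S7]{BF}, \cite[\S2]{Lee}).

Suppose that $F$ is induced by a $T$-torsor $E$, with associated line bundles $E_\lambda$. The evaluation maps then lift to $[X/T]$, and the formulas \eqref{eq:Omega} define
\[
\Omega^E(a_1,a_2,a_3)\in H^*(Y)\otimes\Lambda\qquad(a_j\in M).
\]
In the $j$-th argument, $\lambda$ acts as $c_1(x_j^*E_\lambda)$ and $\psi$ as $\psi_j$. These classes commute with base change. For $u\in W$ define $uE$ by $(uE)_{u\lambda}=E_\lambda$. Translation by a representative of $u$ gives
\begin{equation}\label{eq:W}
\Omega^{uE}(u^*a_1,u^*a_2,u^*a_3)=\Omega^E(a_1,a_2,a_3).
\end{equation}

If $E$ comes from $Y$, then $\Omega^E$ is the pull-back of $\Omega_g^\circ$ under $Y\to\cM_{g,3}\times BT$. Identities for $\Omega_g^\circ$ can be checked on such pull-backs: take for $Y$ the product of a finite \'etale cover of $\cM_{g,3}$ with $r$ large projective spaces.

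\subsection{Schubert loci in the stack of bundles}

Fix Borel subgroups $B_1,B_2,B_3$ containing $T$, and a $B_j$-orbit $X_j^\circ\subset X$ with closure $X_j$ for each $j$. Let $\cB$ be the smooth stack over $Y$ of $G$-torsors on the fibres of $C$ with a reduction to $B_j$ at $x_j$. A $T$-torsor $E$ on $C$ defines a section $s_E:Y\to\cB$.

The open substacks of finite type of $\cB$ are quotients of smooth quasi-projective varieties by general linear groups. So, in any bounded range of cohomological degrees, we may replace a neighbourhood of $s_E(Y)$ by a finite dimensional approximation of its Borel construction, and $Y$ by the fibre product. We do this tacitly and treat $\cB$ as a smooth variety.

Let $p:\Mb_d\to\cB$ be the stack of stable maps for the universal torsor. It has an evaluation map to $\prod_j[X/B_j]$. Let $\cZ\subset\Mb_d$ be the inverse image of $\prod_j[X_j/B_j]$. Let $\cZ^\circ\subset\cZ$ be the open locus where $\widetilde C$ is smooth and $f(x_j)\in X_j^\circ$ for all $j$. Put $\cl(\cZ)=p_*[\cZ]$, respectively $\cl(\cZ)=\ch Rp_*\cO_\cZ$.

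\begin{lemma}\label{lem:bir}
The coefficient of $q^d$ in $\Omega^E([X_1],[X_2],[X_3])$ is $s_E^*\cl(\cZ)$. The class $\cl(\cZ)$ depends only on the morphism $\cZ^\circ\to\cB$.
\end{lemma}

\begin{proof}
First forget the reductions. At a point $(F,\widetilde C,f)$, the obstruction to extending $f$ along a first order deformation of $F$ is given by the map
\[
H^1(C_y,\ad F)=H^1(\widetilde C,\ad F)\longrightarrow H^1(\widetilde C,f^*T_{\rm vert}).
\]
This map is onto, because $\ad F\to f^*T_{\rm vert}$ is onto and $\widetilde C$ is a curve. So the stack of triples $(F,\widetilde C,f)$ is smooth over $\fM$, of the expected dimension. The reductions are chosen freely and $G$ is transitive on $X$. Therefore
\[
\Mb_d\longrightarrow\fM\times\prod_j[X/B_j]
\]
is smooth, and the virtual class and virtual structure sheaf of $\Mb_d$ are the ordinary ones. The product of the $\ev_j^*[X_j]$ is thus $[\cZ]$, respectively $[\cO_\cZ]$. Base change along $s_E$ gives the first assertion.

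Smoothness also shows that $\cZ^\circ$ is dense in $\cZ$ and that $\cZ$ has rational singularities, as Schubert varieties do. Density proves the second assertion in cohomology. In $K$-theory, $Rp_*\cO_\cZ$ can be computed on the coarse space of $\cZ$. This space has rational singularities, is proper over $\cB$, and contains $\cZ^\circ$ as a dense open subset. Any two spaces with these properties have a common resolution over $\cB$, hence the same $Rp_*\cO$.
\end{proof}

\subsection{The action of $\Wafft$}

For $\mu\in P^\vee$, define $E(\mu x_j)$ by $E(\mu x_j)_\lambda=E_\lambda\otimes\cO(\scal{\lambda,\mu}x_j)$. The next proof is Belkale's argument \cite{Be}, carried out over $\cB$.

\begin{prop}\label{prop:hecke}
For any family, any $T$-torsor $E$ and any $w\in W$, we have
\[
\Omega^{E(\varpi_i^\vee x_1)}(\sigma(w),a_2,a_3)=q^{-\eta_P(w^{-1}\varpi_i^\vee)}\,\Omega^E\big((v_i^{-1})^*\sigma(v_iw),a_2,a_3\big).
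\]
\end{prop}

\begin{proof}
The two torsors agree near $x_2$ and $x_3$, so we may assume that $a_2,a_3$ are Schubert classes. Write $\mu=\varpi_i^\vee$ and $B'=v_i^{-1}B^-v_i$. Then $(v_i^{-1})^*\sigma(v_iw)$ is the class of $\overline{B'wP/P}$. The roots of $B'$ are the $\beta$ with $\scal{\beta,\mu}=1$ and the negative $\beta$ with $\scal{\beta,\mu}=0$.

Let $\cB$ and $\cB'$ be the stacks for $(B^-,B^-,B^-)$ and $(B',B^-,B^-)$. They classify torsors under the sheaves $\cG$ and $\cG'$ of maps to $G$ which send each $x_j$ into the given Borel subgroup. Let $t$ be a local equation of $x_1$. Near $x_1$, a section of $\cG$ takes values in the big cell. It is therefore a product of a map to $T$ and of root elements $u_\beta(f_\beta)$, where $t$ divides $f_\beta$ if $\beta$ is not a root of $B^-$. The same holds for $\cG'$ and $B'$. Conjugation by $\mu(t)^{-1}$ multiplies $f_\beta$ by $t^{-\scal{\beta,\mu}}$, so
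\[
\mu(t)^{-1}\cG\,\mu(t)=\cG'
\]
near $x_1$, after any base change. The sheaf equal to $\mu(t)^{-1}\cG$ near $x_1$ and to $\cG$ elsewhere does not depend on $t$ and is a $(\cG',\cG)$-bitorsor. It defines an isomorphism $\cB\simeq\cB'$ which does not change torsors away from $x_1$, and which carries $s_{E(\mu x_1)}$ to $s_E$. In local trivialisations it sends a section $f$ of the associated $X$-bundle to $f'=\mu(t)^{-1}f$.

Suppose that $f$ sends $x_1$ into $B^-wP/P$. Let $U$ be the conjugate by $w$ of the unipotent radical opposite to $P$. Then $U$ maps isomorphically onto a neighbourhood of $wP$, and $U\cap B^-$ onto $B^-wP/P$. So near $x_1$ we have $f=k\cdot wP$ for a section $k$ of $\cG$. It follows that $f'=k'\cdot wP$, where $k'=\mu(t)^{-1}k\mu(t)$ is a section of $\cG'$. Hence $f'$ is regular and sends $x_1$ into $B'wP/P$. This argument works over any base and can be reversed.

If $\ell$ generates the fibre of $L_\chi$ at $wP$, then $\mu(t)^{-1}k\ell=t^{\scal{w\chi,\mu}}k'\ell$. Thus $\deg f=\deg f'-\eta_P(w^{-1}\mu)$. We have identified the two loci $\cZ^\circ$ over $\cB\simeq\cB'$, with this shift of degree. Lemma \ref{lem:bir} gives the result.
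\end{proof}

\begin{prop}\label{prop:action}
The group $\Wafft$ acts semilinearly on the $\Sh[[\psi]]$-module $M$, fixing $\Lambda$, in such a way that $u\in W$ acts by $u^*$ and
\begin{equation}\label{eq:tau}
\tau_i\,\sigma(w)=q^{-\eta_P(w^{-1}\varpi_i^\vee)}\sigma(v_iw).
\end{equation}
For any family, any $T$-torsor $E$ and any $\mu\in P^\vee$, we have
\begin{equation}\label{eq:shift}
\Omega^{E(-\mu x_1)}(a_1,a_2,a_3)=\Omega^E(t_\mu a_1,a_2,a_3),
\end{equation}
and similarly at $x_2$ and $x_3$.
\end{prop}

\begin{proof}
Say that a bijection of $M$ has type $\mu$ if it satisfies \eqref{eq:shift} in place of $t_\mu$, for all families and all $E$. By Lemma \ref{lem:open}(1) there is at most one of each type. Types add under composition and change sign under inversion. By \eqref{eq:W}, conjugation by $u^*$ turns type $\mu$ into type $u\mu$.

Define a semilinear bijection $\tau_i$ by \eqref{eq:tau}. We have
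\[
c_1(x_1^*E(-\mu x_1)_\lambda)=c_1(x_1^*E_\lambda)+\scal{\lambda,\mu}\psi_1,
\]
which matches the action of $t_\mu$ on $\lambda$. So Proposition \ref{prop:hecke} shows that $(v_i^{-1})^*\tau_i$ has type $-\varpi_i^\vee$. The conjugates of these coweights span $P^\vee$, so there is a semilinear bijection $t_\mu$ of each type $\mu$. Uniqueness gives $t_\mu t_\nu=t_{\mu+\nu}$ and $u^*t_\mu(u^*)^{-1}=t_{u\mu}$. The last assertion follows by renumbering the sections.
\end{proof}

\begin{cor}\label{cor:mult}
On $M/\psi M=V$, the element $t_\mu$ acts as quantum multiplication by $t_\mu(1)$. In particular \eqref{eq:CP} holds in both theories.
\end{cor}

\begin{proof}
Take $C=\PP^1\times Y$ with constant sections, and $E$ coming from $Y$. Then $E(-\mu x_1)\simeq E(-\mu x_2)$. So \eqref{eq:shift} gives $\Omega_{0,3}(t_\mu a,1,c)=\Omega_{0,3}(a,t_\mu1,c)$, which is the first claim. The translation $\tau_iv_i^{-1}$ sends $1$ to $q^{-\eta_P(\varpi_i^\vee)}\sigma(v_i)$. Applying it to $v_i^*\sigma(w)$ gives \eqref{eq:CP}.
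\end{proof}

\section{Fractional translations}

For a general family the bundle $\cO(x_1-x_2)$ is not trivial, so the proof of Corollary \ref{cor:mult} breaks down. In this section we isolate a part of $t_\mu$ which can still be moved.

\subsection{Jordan decomposition}

\begin{lemma}\label{lem:jordan}
The action of $Q^\vee$ on $M$ extends uniquely to an action $\gamma\mapsto U_\gamma$ of $Q^\vee\otimes\Q$ which is polynomial in $\gamma$ modulo each $\fm^kM$. For $\mu\in P^\vee$, the operators
\[
\Sigma_\mu=t_\mu U_{-\mu}
\]
lie in $\End(V)[[\psi]]$, commute with $W$, and define a representation of $Z$.
\end{lemma}

\begin{proof}
The group $\Wafft$ preserves each $\fm^kM$. The subgroup $W$ acts trivially on $M/\fm M$, hence so does its normal closure $\Waff$. Translations are unipotent on $\fm/\fm^2$. Therefore $t_\gamma$ is unipotent on each $M/\fm^kM$ for $\gamma\in Q^\vee$. We extend the additive map $\gamma\mapsto\log t_\gamma$ by $\Q$-linearity and exponentiate. This defines $U_\gamma$.

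A polynomial identity in $\gamma$ which holds on $Q^\vee$ holds everywhere. This gives uniqueness, and also the relations
\[
U_\gamma(\lambda a)=(\lambda+\scal{\lambda,\gamma}\psi)U_\gamma a,\qquad u^*U_\gamma=U_{u\gamma}u^*,\qquad t_\mu U_\gamma=U_\gamma t_\mu .
\]
So $\Sigma_\mu$ is $\Sh[[\psi]]$-linear, and $\mu\mapsto\Sigma_\mu$ is a homomorphism which is trivial on $Q^\vee$. Finally $u^*\Sigma_\mu(u^*)^{-1}=\Sigma_{u\mu}=\Sigma_\mu$, since $u\mu-\mu\in Q^\vee$.
\end{proof}

As $2\rho^\vee\in Q^\vee$, the series \eqref{eq:hat} converges and $\sh(w)=U_{-\rho^\vee/h}\,\sigma(w)$. We have $\sh(w)\equiv\sigma(w)$ modulo $\fm$. The next lemma explains the choice of $\rho^\vee/h$.

\begin{lemma}\label{lem:hat}
We have $\Sigma_{-\varpi_i^\vee}\,v_i^*\sh(w)=q^{-\eta_P(w^{-1}\varpi_i^\vee)}\,\sh(v_iw)$.
\end{lemma}

\begin{proof}
Put $\gamma=-\rho^\vee/h$. By \eqref{eq:rho} we have $v_i^{-1}\gamma-\varpi_i^\vee=\gamma$. Hence
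\[
U_\gamma\tau_i=v_i^*\,U_{v_i^{-1}\gamma}\,U_{-\varpi_i^\vee}\,\Sigma_{-\varpi_i^\vee}=\Sigma_{-\varpi_i^\vee}\,v_i^*\,U_\gamma .
\]
Apply this to $\sigma(w)$ and use \eqref{eq:tau}.
\end{proof}

\subsection{Smooth curves}

\begin{prop}\label{prop:smooth}
For all $g$ and all $\mu\in Z$, we have
\[
\Omega_g^\circ(\Sigma_\mu a,b,c)=\Omega_g^\circ(a,\Sigma_\mu b,c).
\]
\end{prop}

\begin{proof}
Lift $\mu$ to $P^\vee$. Consider a family and a $T$-torsor $E$ coming from $Y$. Since $\Sigma_\mu$ is linear, it is enough to prove
\begin{equation}\label{eq:goal}
\Omega^E(\Sigma_\mu a,\Sigma_\mu^{-1}b,c)=\Omega^E(a,b,c)
\end{equation}
when $a,b,c$ are Schubert classes.

Let $J\to Y$ be the relative Jacobian and let $\mathcal P$ be the Poincar\'e bundle on $C\times_YJ$, trivialised along $x_3$. Define a $T$-torsor $E'$ on this family by $E'_\lambda=E_\lambda\otimes\mathcal P^{\scal{\lambda,\mu}}$. Let $s:Y\to J$ be given by $\cO(x_2-x_1)$, which is trivial along $x_3$, and let $[k]$ be multiplication by $k\in\Z$ on $J$. The pull-back of $E'$ by $[k]\circ s$ is $E(-k\mu x_1+k\mu x_2)$. By base change and \eqref{eq:shift},
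\[
f(k):=s^*[k]^*\Omega^{E'}(a,b,c)=\Omega^E(t_{k\mu}a,t_{-k\mu}b,c).
\]

The function $f$ is a polynomial in $k$, by Lieberman's classical argument. Indeed $[k]^*$ acts by $k^j$ on the graded piece of the Leray filtration of $H^*(J,\Q)$ which comes from $H^j$ of the fibres. The eigenspaces of $[2]^*$ therefore split this filtration. They are stable under $[k]^*$, which acts on them by the scalars $k^j$.

On the other hand, a power of $\fm$ acts by zero on $H^*(Y)\otimes\Lambda$ in each argument. By Lemma \ref{lem:jordan}, the function
\[
f_1(k)=\Omega^E(\Sigma_\mu U_{k\mu}a,\ \Sigma_\mu^{-1}U_{-k\mu}b,\ c)
\]
is also a polynomial in $k$. Since $t_{k\mu}=\Sigma_\mu^kU_{k\mu}$, we have $f_1(k)=f(k)$ whenever $k\equiv1$ modulo $|Z|$. So $f_1=f$. The value at $k=0$ is \eqref{eq:goal}.
\end{proof}

With Lemma \ref{lem:open}(2) we obtain the following.

\begin{cor}\label{cor:diag}
Let $\zeta_\mu\in\End(V)$ be the value of $\Sigma_\mu$ at $\psi=0$. Then $\zeta_\mu$ is diagonal in the basis $(e_k)$, and $\cR\Sigma_\mu=\zeta_\mu\cR$.
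\end{cor}

\begin{remark}
The same lemma shows that $\Sigma_\mu$ is the only series with constant term $\zeta_\mu$ for which Proposition \ref{prop:smooth} holds.
\end{remark}

\section{Affine symmetries}

In this section we define the boundary terms and we prove Theorems \ref{thm:main} and \ref{thm:noneq}.

\subsection{The result}

\begin{defi}\label{def:Oh}
We put
\[
\widehat\Delta=\frac1{|Z|}\sum_{\mu\in Z}\big(\Sigma_\mu(\psi')\otimes\Sigma_\mu(\psi'')^{-1}\big)\Delta,\qquad
\widehat\cE=\frac{\Delta-\widehat\Delta}{\psi'+\psi''},\qquad \Oh=\Omega[\widehat\cE].
\]
\end{defi}

Let us check that $\widehat\cE$ is a power series. The idempotents are orthogonal, so $\zeta_\mu\otimes\zeta_\mu^{-1}$ fixes $\Delta$. When $\psi''=-\psi'$, so does $\cR\otimes\cR$, and hence so does $\Sigma_\mu\otimes\Sigma_\mu^{-1}$ by Corollary \ref{cor:diag}. Thus $\Delta-\widehat\Delta$ is divisible by $\psi'+\psi''$, and the quotient has coefficients in $\Sh$. Replacing $\mu$ by $-\mu$ shows that it is symmetric.

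\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:GT} and Lemma \ref{lem:graph}(1), we have
\[
\Oh_{g,n}(a_1,\dots,a_n)=\Theta[\cE]_{g,n}(\cR a_1,\dots,\cR a_n),
\]
where
\[
\cE=\cE_\cR+(\cR\otimes\cR)\widehat\cE=\frac{\Delta-(\cR\otimes\cR)\widehat\Delta}{\psi'+\psi''}.
\]
By construction $\widehat\Delta$ is fixed by $\Sigma_\mu\otimes\Sigma_\mu^{-1}$. By Corollary \ref{cor:diag} it follows that $\cE$ is fixed by $\zeta_\mu\otimes\zeta_\mu^{-1}$. The diagonal operator $\zeta_\mu$ is movable in $\Theta$, hence in $\Theta[\cE]$ by Lemma \ref{lem:graph}(2). Using Corollary \ref{cor:diag} again, we see that $\Sigma_\mu$ is movable in $\Oh$. This holds over $\K$, hence over its subring $\Sh$.

Now take $\mu=-\varpi_i^\vee$, $a_1=v_i^*\sh(u)$ and $a_2=v_i^*\sh(w)$. After multiplication by $q^{\eta_P(\varpi_i^\vee)}$, Lemma \ref{lem:hat} gives the formula of the theorem.

By Corollary \ref{cor:mult}, $t_{-2\rho^\vee}$ acts modulo $\psi$ as multiplication by a class congruent to $1$ modulo $Q$. By \eqref{eq:hat} the same is true of $U_{-\rho^\vee/h}$. This gives the class $\varepsilon$.
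\end{proof}

\subsection{The non equivariant case}

From now on we work in cohomology. We have $M/QM=H^*(X,\Lambda)[[\psi]]$. The linear operators $\Sigma_\mu$ descend to this quotient, and $W$ acts trivially on it. Let $\Phi$ be the $\Lambda[[\psi]]$-linear map which sends $\sigma(w)$ to the image of $\sh(w)$. Let $\zeta_i$ be quantum multiplication by $q^{-\eta_P(\varpi_i^\vee)}\sigma(v_i)$. By Lemma \ref{lem:hat} and Corollary \ref{cor:mult},
\begin{equation}\label{eq:inter}
\Sigma_{-\varpi_i^\vee}\,\Phi=\Phi\,\zeta_i .
\end{equation}
In particular the $\zeta_i$ and the identity define a representation of $Z$.

\begin{lemma}\label{lem:sympl}
The series $\Phi$ is symplectic.
\end{lemma}

\begin{proof}
Let $\iota$ be the involution of $M$ which combines $w_0^*$ and $\psi\mapsto-\psi$. Let $(a,b)$ be the equivariant Poincar\'e pairing of $a$ and $\iota b$. By duality of opposite Schubert bases, $(\sigma(u),\sigma(w))$ is $1$ if $uW_P=w_0wW_P$, and is $0$ otherwise.

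Let $x\mapsto x'$ be the automorphism $ut_\mu\mapsto w_0uw_0\,t_{-w_0\mu}$ of $\Wafft$. On scalars we have $\iota x'=x\iota$. We claim that $(xa,x'b)=x\,(a,b)$. This is clear for $x\in W$. For $x=\tau_i$ we have $x'=\tau_{i'}$, where $\varpi^\vee_{i'}=-w_0\varpi_i^\vee$ and $v_{i'}=w_0v_iw_0$. By semilinearity it is enough to check the claim on Schubert classes. There it follows from \eqref{eq:tau}, because $w_0v_{i'}w=v_iw_0w$ and $(w_0w)^{-1}\varpi_i^\vee+w^{-1}\varpi^\vee_{i'}=0$. These elements generate $\Wafft$, so the claim holds.

By polynomiality, $(U_\gamma\sigma(u),U_{-w_0\gamma}\sigma(w))=(\sigma(u),\sigma(w))$ for all rational $\gamma$. Take $\gamma=-\rho^\vee/h=-w_0\gamma$ and reduce modulo $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:noneq}]
By Lemma \ref{lem:graph}(1) we have $\Omega[\cE_\Phi]=\Oh[\cE']$, where
\[
\cE'=\frac{\widehat\Delta-(\Phi\otimes\Phi)\Delta}{\psi'+\psi''}.
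\]
Let $\Sigma=\Sigma_{-\varpi_i^\vee}$. The operator $\zeta_i$ is self-adjoint, so \eqref{eq:inter} shows that $\Sigma\otimes\Sigma^{-1}$ fixes $(\Phi\otimes\Phi)\Delta$, and hence $\cE'$. We have seen that $\Sigma$ is movable in $\Oh$. By Lemma \ref{lem:graph}(2) it is movable in $\Omega[\cE_\Phi]$. By \eqref{eq:inter}, $\zeta_i$ is then movable in $\Phi\Omega$. Since $\zeta_i$ does not involve $\psi$, it stays movable in the Givental translate $\Phi.\Omega$. The last formula follows from the unit axiom and \eqref{eq:CP}.
\end{proof}

\subsection{Computing $\Phi$}

For $0\leq j\leq r$ there is a linear operator $A_j$, with matrix coefficients in $\Lambda$, such that $s_j\sigma(w)=\sigma(w)-\alpha_jA_j\sigma(w)$. For $j\geq1$ and $w$ minimal in $wW_P$, it sends $\sigma(w)$ to $\sigma(s_jw)$ if $s_jw<w$ and to $0$ otherwise \cite[\S6.2]{CP}. For $j=0$, the relation $s_0=\tau_is_i\tau_i^{-1}$ gives $A_0=\zeta_iA_i\zeta_i^{-1}$. In the same way, conjugation by $\zeta_i$ permutes the $A_j$ as $\tau_i$ permutes the $\alpha_j$. For $x=s_{j_1}\cdots s_{j_l}$, induction on $l$ gives the usual formula of nil-Hecke calculus:
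\begin{equation}\label{eq:billey}
x\,\sigma(w)=(1-\beta_1A_{j_1})\cdots(1-\beta_lA_{j_l})\,\sigma(w),\qquad\beta_k=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}.
\end{equation}
With \eqref{eq:hat}, this expresses $\Phi$ as a series in the $\psi A_j$ whose coefficients are rational numbers independent of $P$.

\begin{lemma}\label{lem:first}
Write $\Phi=1+\psi\Phi_1+\cdots$. Then $\Phi_1+D$ commutes with all the $\zeta_i$.
\end{lemma}

\begin{proof}
Let $\omega_j$ be the affine fundamental weights, of levels $a_j^\vee$, and put $\varpi_0=0$. In \eqref{eq:billey}, the sum of the $\beta_k$ with $j_k=j$ telescopes to $\omega_j-x\omega_j$. For $x=t_\gamma$ with $\gamma\in Q^\vee$, \cite[(6.5.2)]{Kac} gives
\[
\omega_j-t_\gamma\omega_j\equiv-\big(\scal{\varpi_j,\gamma}+\tfrac12a_j^\vee|\gamma|^2\big)\psi\pmod Q .
\]
By polynomiality we may substitute $\gamma=-\rho^\vee/h$ in the resulting expansion. We get
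\[
\Phi_1=-D+\frac{|\rho^\vee|^2}{2h^2}\sum_{j=0}^ra_j^\vee A_j .
\]
The last sum is invariant under diagram automorphisms.
\end{proof}

\begin{example}
Let $X=\PP^1$, with point class $H$. Then $A_1H=1$ and $A_01=q^{-1}H$. For $x=t_{k\alpha^\vee}=(s_0s_1)^k$ we have $\beta_m\equiv-m\psi$ modulo $Q$. Expanding \eqref{eq:billey} and setting $k=-1/4$, we find
\[
\Phi(1)=1+\frac{\psi}{16q}H-\frac{15\psi^2}{512q}+\cdots,\qquad
\Phi(H)=H-\frac{3\psi}{16}+\frac{9\psi^2}{512q}H+\cdots .
\]
\end{example}

\section{Four-point invariants}

We now prove Theorem \ref{thm:four}. Put $\Lambda_0=\C[q_j^{\pm1}]$.

\subsection{The correction is necessary}

\begin{proof}[Proof of Theorem \ref{thm:four}(1)]
On $\Mb_{0,4}$ each $\psi_j$ has degree one and there are three boundary points. The constant term of $\cE_\Phi$ is $-(1\otimes\Phi_1)\Delta$. So the degree of $(\Phi\Omega)_{0,4}$ is $N_{-\Phi_1,-\Phi_1}$, and the Seidel classes are movable in this form. They stay movable if we add to $D'$ or $D''$ an operator which commutes with them. By Lemma \ref{lem:first}, the condition is sufficient.

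Conversely, suppose that they are movable in $N_{D',D''}$, hence in $\mathcal N=N_{D',D''}-N_{D,D}$. Adjoin roots of the $q_j$. The eigenspaces $A_\chi$ of the $\zeta_i$, indexed by the characters of $Z$, split $A$ as an orthogonal product of rings with units $1_\chi$. The form $\mathcal N$ vanishes when two of its arguments lie in different factors. Let $a\in A_\chi$ and $b\in A_{\chi'}$ with $\chi\neq\chi'$. Then
\[
0=\mathcal N(a,1_\chi,b,1_{\chi'})=\int(D''-D)(a)\,b,\qquad
0=\mathcal N(a,b,1_{\chi'},1_{\chi'})=-\int(D'-D)(a)\,b .
\]
So $D'-D$ and $D''-D$ preserve every $A_\chi$, and the condition is necessary.

If it held with $D'=0$ or $D''=0$, then $D$ would commute with the Seidel classes, and these would be movable in $N_{0,0}=N$. Since $N(1,\cdot,\cdot,\cdot)=0$, we would get $N(\sigma(v_i),\cdot,\cdot,\cdot)=0$. Let $H$ be an ample class and let $b$ be the Schubert class dual to $\sigma(v_iw_0)$. The divisor axiom and \eqref{eq:CP} give
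\[
N(\sigma(v_i),\sigma(w_0),b,H)=\scal{H,d_i(w_0)}\,q^{d_i(w_0)} .
\]
This is not zero, because the nonzero dominant coweight $\varpi_i^\vee-w_0\varpi_i^\vee$ has positive coefficients on all simple coroots.
\end{proof}

Since $D1=0$, we have $N_{D,D}(1,\cdot,\cdot,\cdot)=0$, and hence $N_{D,D}(\sigma(v_i),\cdot,\cdot,\cdot)=0$. This computes every four-point invariant with a Seidel insertion from the small quantum product.

\begin{cor}
Let $s=\sigma(v_i)$ and put $D_s(a)=sD(a)-D(sa)$. Then
\[
N(s,a,b,c)=\int\Big(D(s)\,abc+D_s(a)\,bc+a\,D_s(b)\,c+ab\,D_s(c)\Big).
\]
\end{cor}

\begin{example}
Let $X$ be the quadric threefold, with Schubert basis $1,H,\ell,s$. The point class $s$ is the Seidel class. We have $sH=qH$, $s\ell=q\ell$, $s^2=q^2$ and $\int\ell^3=q$. Moreover $DH=\frac12$, $D\ell=\frac38H$ and $Ds=\frac12\ell$. So $D_s(s)=\frac q2\ell$ and $D_s(\ell)=0$, and the corollary gives $N(s,s,\ell,\ell)=q^2$. We recover the fact that exactly one conic meets two general points and two general lines.
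\end{example}

\subsection{The cominuscule hypothesis is necessary}

In this subsection $P=B$.

\begin{lemma}\label{lem:roots}
The ring $A$ is a domain. If $c\in A$ satisfies $c^k=q^d$ with $k\geq1$ and $d\in Q^\vee$, then $c$ lies in $\Lambda_0$ or in some $\Lambda_0\,\sigma(v_i)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the complex homology ring of the affine Grassmannian of the simply connected cover of $G$. It is a polynomial ring. For $x=ut_\nu\in\Wafft$ and $1\le j\le r$, put $m_j(x)=-\scal{\alpha_j,\nu}$ if $u\alpha_j>0$, and $m_j(x)=-\scal{\alpha_j,\nu}-1$ otherwise. The $x$ with all $m_j(x)\geq0$ are the minimal representatives of $\Wafft/W$ \cite[\S4.3]{CP}. Up to left multiplication by the $\tau_i$, they index the Schubert basis $\xi_x$ of $\mathcal H$. We use four known results.
\begin{enumerate}
\item[(a)] We have $\xi_x\xi_{t_\nu}=\xi_{xt_\nu}$ for antidominant $\nu\in P^\vee$ (\cite{Ma}, \cite[\S5.7]{CP}).
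\item[(b)] The ring $A$ is the localisation of $\mathcal H$ at the $\xi_{t_\nu}$ with $\nu\in Q^\vee$ antidominant. For $\nu\in Q^\vee$, the class $\xi_{wt_\nu}$ corresponds to $q^\nu\sigma(w)$ \cite{LS}.
\item[(c)] Let $P_j$ be the minimal parabolic subgroup attached to $\alpha_j$, and let $J_j$ be the span of the $\xi_x$ with $m_j(x)>0$. Then $\QH^*(G/P_j,\C)[q^{-1}]$ is a localisation of $\mathcal H/J_j$ \cite[\S10]{LS}.
\item[(d)] At $q=1$, quantum multiplication by $c_1(G/P_j)$ has an eigenvalue of algebraic multiplicity one \cite{CL}. This is trivial if $G/P_j$ is a point.
\end{enumerate}

Put $y_j=\xi_{t_{-\varpi_j^\vee}}$. By (a) and (b), $A$ is the domain $\mathcal H[y_1^{-1},\dots,y_r^{-1}]$, and $q^d=\prod_jy_j^{-\scal{\alpha_j,d}}$. Since $v_it_\nu=\tau_it_{\nu+\varpi_i^\vee}$, we also have $\sigma(v_i)=y_i^{-1}$.

By (a) we have $J_j=y_j\mathcal H$. For $l\neq j$, multiplication by $y_l$ maps the Schubert basis of $\mathcal H/J_j$ injectively into itself. So the $y_j$ are pairwise coprime. By (d), the finite flat map from the spectrum of $\QH^*(G/P_j,\C)[q^{-1}]$ to the torus of quantum parameters is \'etale at some point. By (c), the hypersurface $y_j=0$ therefore has a smooth point, so $y_j$ has a prime factor of multiplicity one.

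The valuation of $q^d$ at this factor is $-\scal{\alpha_j,d}$, which must thus be divisible by $k$. Hence $\nu=d/k$ lies in $P^\vee$, and $c$ is a root of unity times $\prod_jy_j^{-\scal{\alpha_j,\nu}}$. Modulo $Q^\vee$, the coweight $\nu$ is $0$ or some $\varpi_i^\vee$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}(2)]
The classes which are movable in $N_{D',D''}$ form a $\Lambda_0$-subalgebra $\cC\subset A$. It is defined by linear equations, so $\cC=A\cap L$, where $L=\cC\otimes_{\Lambda_0}{\rm Frac}(\Lambda_0)$. By Lemma \ref{lem:roots}, $L$ is a field.

Fix $j$ and put $H=\sigma(s_j)$. Let $\partial=q_j\,\partial/\partial q_j$ act on $A$ through the coefficients in the Schubert basis, and put $\nabla a=\partial a+HD'(a)-D''(Ha)$. The divisor axiom gives
\begin{multline*}
N_{D',D''}(H,a,b,e)+\int D'(H)\,abe\\
=\partial\int abe-\int\big((\nabla a)\,be+a\,(\nabla b)\,e+ab\,\nabla e\big).
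\end{multline*}
For $c\in\cC$, the left hand side takes the same value at $(ca,1,e)$ and at $(a,c,e)$. Since $e$ is arbitrary, we get
\[
\nabla(ca)-c\,\nabla a=\delta(c)\,a,\qquad\text{where }\delta(c)=\nabla c-c\,\nabla1 .
\]
It follows that $\delta:\cC\to A$ is a derivation which extends $\partial$ on $\Lambda_0$. The field $L$ is a finite separable extension of ${\rm Frac}(\Lambda_0)$, so $\delta$ takes its values in $L$. Hence $\delta(\cC)\subset A\cap L=\cC$.

This holds for every $j$. The finite $\Lambda_0$-module $\cC$ thus carries a connection, so it is locally free. The connection acts by derivations, so the discriminant of the trace form is a horizontal section of a line bundle. It is not zero, hence it vanishes nowhere. Therefore ${\rm Spec}\,\cC$ is a connected finite \'etale cover of the complex torus ${\rm Spec}\,\Lambda_0$. Such a cover is an isogeny of tori, so $\cC$ is spanned by elements $c$ with $c^k=q^d$ for some $k\geq1$ and $d\in Q^\vee$. Lemma \ref{lem:roots} completes the proof.
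\end{proof}

\end{document}
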